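\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\underline{\sl #1\/}---}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\begin{document}

\title{Steric and Casimir forces between membranes in a nematic solvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Membranes separated by a nematic solvent have been predicted to repel with a steric free energy proportional to $d^{-3}$, where $d$ is their spacing. We show that this law fails once the director is anchored on both faces of each solvent layer. In the harmonic Berreman--de~Gennes model with an exact non-crossing constraint, we prove matching upper and lower bounds on the steric free energy and pressure. They hold at every spacing and temperature, and allow unequal Frank constants, finite anchoring and a magnetic field. At large spacing the steric free energy is of order $d^{-19/8}\exp(-\sqrt{2\pi K_3d/k_BT})$, with $K_3$ the bend constant. In a field the decay is exponential. We also obtain the Casimir energy of the flexible stack in closed form. Without a field it dominates at large spacing, so the net fluctuation force is attractive.
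\end{abstract}

A surface whose thermal motion is obstructed pushes on the obstacle, and the range of the push depends on the elasticity of the surface. Membranes governed by curvature repel with Helfrich's free energy $\sim d^{-2}$ \cite{helfrich}. A tension makes the repulsion short-ranged \cite{servuss,seifert,volmer}. A correlated fluid between the surfaces adds a force of its own, such as the pseudo-Casimir attraction across a nematic film \cite{ajdari,likardar,ziherl}.

Olmsted and Terentjev \cite{OT} considered a lamellar phase whose solvent is a nematic, anchored along the membrane normal. They took the Berreman--de~Gennes energy of one undulating surface \cite{berreman,pgdg} and cut off the director distortion at a distance $d$. The bending modulus $\kappa$ is then raised to $\kappa+Kd$, where $K$ is the Frank constant. A scaling argument gave the steric free energy $T^2/(4\pi Kd^3)$ per unit area (we set $k_B=1$), and they proposed $d^{-4}$ in a magnetic field. We know of no later calculation of this interaction.

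In this article we impose the anchoring on the neighbouring membrane as well, and replace the scaling argument by inequalities. For strong anchoring and equal Frank constants we find
\begin{equation}
f_{\rm st}\asymp \frac{T}{d^2+\kappa d/K}\Big(\frac{T}{Kd}\Big)^{3/8}
e^{-\sqrt{2\pi Kd/T}}\qquad(Kd\ge T),
\label{simple}
\end{equation}
where $\asymp$ means that the ratio of the two sides lies between two positive constants. The general result is Eq.~(\ref{main}).

The reason is that each gap acquires an effective tension and so has logarithmic correlations. Entropic repulsion of such fields has been studied rigorously for a single lattice interface \cite{BEF,BDG}. It is governed by the extreme values of the field, and recent work establishes this to second order for a wall of macroscopic size \cite{FLW}. We take the extreme-value estimate from Acosta \cite{acosta}. Our task is to reduce to it a continuum stack of nonlocally coupled membranes at fixed mean spacing, losing only constant factors.

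\head{Nematic Energy}Take $N\ge2$ membranes at heights $nd+u_n(\br)$, periodic in $n$, on a torus of side $L$. Each $u_n$ has zero spatial average. Let $\bv_n(\br,z)$ be the in-plane part of the director in the layer above membrane $n$. To quadratic order the energy is
\begin{align}
\sum_n\int d^2r\Big\{&\frac\kappa2(\nabla^2u_n)^2
+\frac W2|\bv_n(\br,0)+\nabla u_n|^2+\frac W2|\bv_n(\br,d)+\nabla u_{n+1}|^2\nonumber\\
&+\frac12\int_0^d\!dz\,\big[K_1(\nabla\!\cdot\!\bv_n)^2+K_2(\nabla\!\times\!\bv_n)^2
+K_3|\partial_z\bv_n|^2+\chi_aH^2|\bv_n|^2\big]\Big\}.
\label{energy}
\end{align}
Here $\nabla$ acts in the plane, $\kappa>0$, $W\in(0,\infty]$ is the anchoring strength, and $H$ is a field along $z$ with $\chi_a>0$. We put $K=\sqrt{K_1K_3}$. The \emph{basic case}, which is the setting of Ref.~\cite{OT}, is $K_1=K_2=K_3$, $W=\infty$, $H=0$.

At wavevector $\bq$ only the component of $\bv_n$ along $\bq$ couples to the membranes. Define
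\[
Q=\sqrt{(K_1q^2+\chi_aH^2)/K_3},\qquad p=K_3Q,\qquad y=Qd/2 .
\]
The minimizing profiles that are odd and even about the midplane are $\sinh Q(z-d/2)$ and $\cosh Q(z-d/2)$. Their stiffnesses, $p\coth y$ and $p\tanh y$, act in series with $W$. The minimum energy of one layer is therefore
\begin{gather}
\tfrac14q^2\big[\Lambda_o|u_{n+1}-u_n|^2+\Lambda_e|u_{n+1}+u_n|^2\big],\nonumber\\
\frac1{\Lambda_o}=\frac1W+\frac{\tanh y}{p},\qquad
\frac1{\Lambda_e}=\frac1W+\frac{\coth y}{p}.
\label{Lambda}
\end{gather}
After the director is integrated out, the mode $u_n\propto e^{ikn+i\bq\cdot\br}$ has stiffness
\begin{equation}
\omega=4q^2\Big[\alpha\sin^2\frac k2+\beta\cos^2\frac k2\Big],\qquad
\alpha=\frac{\Lambda_o}2+\frac{\kappa q^2}4,\quad
\beta=\frac{\Lambda_e}2+\frac{\kappa q^2}4 .
\label{omega}
\end{equation}
In the basic case this reads
\[
\omega=\kappa q^4+2Kq^3\,\frac{\cosh qd-\cos k}{\sinh qd}
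=\frac{4K}{d}\,q^2\sin^2\frac k2+O(q^4).
\]
For $k=0$ it reduces at small $q$ to $(\kappa+Kd)q^4$, the energy used in Ref.~\cite{OT}. But membranes moving in phase do not collide. Any relative tilt must bend the director across the layer, and this acts on the gap like a tension $K/d$.

The membranes may not cross, so the gap fluctuations $g_n=u_{n+1}-u_n$ must obey $g_n(\br)\ge-d$ for all $n$ and $\br$. The free energy per unit membrane area then splits exactly as
\begin{equation}
f=f_C+f_{\rm st},\qquad f_{\rm st}(d)=F_d(d),\qquad
F_d(D)=-\frac{T}{NL^2}\log\Prob(g\ge-D).
\label{split}
\end{equation}
The probability refers to the unconstrained Gaussian ensemble at spacing $d$. The free energy $f_C$ of that ensemble is computed in the Appendix. Keeping $D$ distinct from $d$ will be useful for the pressure.

From now on $c$, $C$ and the constants implied by $\asymp$ depend only on a positive lower bound for $w=W\kappa/K^2$, unless we say otherwise. For $W=\infty$ they are absolute. Bounds on $F_d$, $f_{\rm st}$ and the pressure are asserted for all sufficiently large $N$ and $L$.

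\head{Single-gap properties}The covariance of $g$ is $(NL^2)^{-1}\sum_{\bq\ne0,k}S\cos(\bq\cdot\br+kn)$, with
\begin{equation}
S(q,k)=\frac{T\sin^2(k/2)}{q^2[\alpha\sin^2(k/2)+\beta\cos^2(k/2)]}.
\end{equation}
One gap has the spectrum $s_N(q)=N^{-1}\sum_kS(q,k)$. As $N\to\infty$ this tends to
\begin{equation}
s(q)=\frac{T}{q^2\tau(q)},\qquad \tau=\alpha+\sqrt{\alpha\beta}.
\end{equation}
We define the gap tension $\sigma$ and a crossover length $\ell$ by
\begin{equation}
\sigma=\tau(0),\qquad \ell^2=\kappa/\sigma+K^2/\sigma^2 .
\end{equation}
For $H=0$ one has $\sigma=(d/K_3+2/W)^{-1}$. We need three properties of these spectra.

First, $\beta\le\alpha$ gives $T\sin^2(k/2)/(q^2\alpha)\le S\le T/(q^2\alpha)$. Since $\sin^2(k/2)$ has average $1/2$,
\begin{equation}
S(q,k)\le2s_N(q).
\label{two}
\end{equation}

Second, the partial-fraction expansions of $y\coth y$ and $y\tanh y$ show that both are increasing and concave in $y^2$. The map $t\mapsto(1/W+1/t)^{-1}$ is also increasing and concave. Hence $\alpha$ and $\beta$ are nonnegative, increasing and concave in $q^2$, so $\alpha/q^2$ and $\beta/q^2$ are nonincreasing. It follows that
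\begin{equation}
S\ \text{is nonincreasing in $q$, and }q^4S\ \text{is nondecreasing.}
\label{mono}
\end{equation}
The same holds for $s_N$.

Third,
\begin{gather}
c\,(\sigma+Kq+\kappa q^2)\le\tau(q)\le C(\sigma+Kq+\kappa q^2),\qquad
\tau(q)\ge c\,\sigma q\ell,\label{tau1}\\
\sigma\le\tau(q)\le\sigma(1+3q\ell)\qquad\text{for }q\ell\le1 .\label{tau2}
\end{gather}
For the lower bounds, note that $\tau\ge\sigma$ by monotonicity. Since $p\ge Kq$, we also have $\tau\ge\alpha\ge\frac14[\min(W,Kq)+\kappa q^2]$, and $W+\kappa q^2\ge2\sqrt w\,Kq$. This gives the first lower bound in (\ref{tau1}). The last one follows from $\sigma+\kappa q^2\ge2\sqrt{\sigma\kappa}\,q$ and $\sigma\ell=\sqrt{K^2+\sigma\kappa}$.

For the upper bounds, observe that $\Lambda_o$ and $\Lambda_g=\sqrt{\Lambda_o\Lambda_e}$ grow with $p$ at a rate of at most $1$. For $\Lambda_o$ this holds because $y\coth y$ and $(1/W+1/t)^{-1}$ have slope at most $1$. For $\Lambda_g$ it holds because
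\[
p/\Lambda_g=[1+2(p/W)\coth2y+p^2/W^2]^{1/2}
\]
is nondecreasing and at least $1$. Also $p(q)-p(0)\le Kq$. With $z=\kappa q^2/4$ we have $\tau\le\frac12(\Lambda_o+\Lambda_g)+2z+\sqrt{\Lambda_oz}$ and $\Lambda_o\le2\sigma+Kq$. Therefore
\[
\tau(q)-\sigma\le\tfrac32Kq+\sqrt{\sigma\kappa/2}\;q+\tfrac58\kappa q^2,
\]
which gives both upper bounds.

\head{Lamellar Phase: Helfrich Interaction}Introduce the collision length $\xi(D)$ through
\begin{equation}
\xi^2(D)=\Big(\frac\kappa{\sigma_*}+\frac{K^2}{\sigma_*^2}\Big)(1+x)^{3/8}e^{\sqrt{2\pi x}},
\qquad x=\frac{\sigma D^2}T,\qquad \sigma_*=\sigma+\frac T{D^2}.
\label{xi}
\end{equation}
Our main result is that, for all values of the parameters and all $D>0$,
\begin{equation}
F_d(D)\asymp\frac{T}{\xi^2(D)};\qquad\text{in particular}\qquad
f_{\rm st}\asymp\frac T{\xi^2(d)} .
\label{main}
\end{equation}

The proof uses the log-concavity of Gaussian measures \cite{borell}, Dudley's entropy bound \cite{dudley}, and three further theorems on centred Gaussian variables.
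\begin{itemize}
\item[(A)] The probability of an intersection of symmetric convex sets is at least the product of their probabilities \cite{royen}.
\item[(B)] Let $X_1,\dots,X_j$ be jointly Gaussian vectors. Suppose that $\Var\sum\psi_i\le P\sum\Var\,\psi_i$ whenever each $\psi_i$ is a linear form in $X_i$. Then $\Prob(X_i\in A_i\text{ for all }i)\le\prod_i\Prob(X_i\in A_i)^{1/P}$ for all Borel sets $A_i$. This is Theorem 1(i) of Ref.~\cite{CDP}, applied to indicator functions.
\item[(C)] Let $Y$ be a continuous field on $[0,1]^2$ such that
\begin{align*}
\big|\langle Y(\br)Y(\br')\rangle+\log\max(\epsilon,|\br-\br'|)\big|&\le C_Y,\\
\langle[Y(\br)-Y(\br')]^2\rangle&\le C_Y|\br-\br'|/\epsilon\quad\text{for }|\br-\br'|\le\epsilon .
\end{align*}
Put $\bar M(\epsilon)=2\log\frac1\epsilon-\frac34\log\log\frac1\epsilon$. There are $\lambda_0$ and $\epsilon_0$, depending only on $C_Y$, such that $\Prob(|\max Y-\bar M(\epsilon)|\ge\lambda_0)\le\frac14$ for $\epsilon\le\epsilon_0$. This follows from Theorem 1.1 of Ref.~\cite{acosta}. That theorem is stated for a family indexed by $\epsilon$. The threshold $\epsilon_0$ is uniform because a sequence of counterexamples with $\epsilon\to0$ would give a family violating it.
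\end{itemize}
We apply (A) and (B) to continuous fields by using finite sets of points that increase to a dense set.

\smallskip{\sl 1.\ Reducing the spectrum.} Let $g$ and $g'$ be continuous stationary Gaussian fields, on one or several layers, with no $\bq=0$ modes and with spectra $S\ge S'$. Then
\begin{equation}
\Prob(g\ge-D)\le\Prob(g'\ge-D).
\label{compare}
\end{equation}
The argument is the group-averaging form of Anderson's inequality \cite{mudholkar}. Write $g=g'+R$ with $R$ independent of $g'$. For fixed $R$, the function $\Psi(R)=\Prob(g'+R\ge-D)$ is log-concave and invariant under lateral translations. If $R_j$ is the average of $R$ over translations in $(L/j)\mathbb Z^2$, then
\[
\Psi(R)\le\Psi(R_j)\le\Prob(g'\ge-D-\max|R_j|).
\]
Each layer of $R$ is continuous with zero mean, so $\max|R_j|\to0$. Thus $\Psi(R)\le\Psi(0)$, and averaging over $R$ proves (\ref{compare}).

\smallskip{\sl 2.\ A single cell.} Fix a wavenumber $m>0$ and write $q_m=\max(q,m)$. Let $\varphi$ be the field on the torus with spectrum $t(\bq)=s_N(q_m)$, including $\bq=0$. Let $\varphi^\circ$ be the same field without its $\bq=0$ mode. Finally, let $\phi_m$ be the field on the plane with spectrum $s(q_m)$, and let $M_m$ be its maximum on the cell $B=[0,1/m]^2$.

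As $N,L\to\infty$, the covariances of $\varphi$ and $\varphi^\circ$ converge to that of $\phi_m$, since they are Riemann sums dominated by $4T/(\kappa q_m^4)$. The same domination bounds their mean-square increments by a fixed multiple of $|\br-\br'|$. Both fields therefore converge in law to $\phi_m$ as continuous functions on $B$. In the next two steps we show that
\begin{align}
\limsup_{N,L\to\infty}F_d(D)&\le Tm^2\qquad\text{if }\ \Prob(M_m\ge D)\le\tfrac14,\label{up}\\
\liminf_{N,L\to\infty}F_d(D)&\ge c\,Tm^2\,\Prob(M_m>D).\label{low}
\end{align}

\smallskip{\sl 3.\ Proof of (\ref{up}).} Let $g'$ have spectrum $S'=S(q_m,k)$ for $\bq\neq0$. Each of its layers is distributed as $\varphi^\circ$. Only the finitely many modes with $q<m$ are changed, and for these (\ref{mono}) gives $(q/m)^4S\le S'\le S$. The density of a centred Gaussian variable of variance $S$ is everywhere at least $(S'/S)^{1/2}$ times that for variance $S'\le S$. Hence
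\[
\Prob(g\ge-D)\ge\Prob(|g'|\le D)\prod_{0<q<m}(q/m)^{2N}.
\]
The product equals $\exp[-NL^2m^2(1+o(1))/4\pi]$. Cover each layer by $\lceil Lm\rceil^2$ translates of $B$. By (A),
\[
\Prob(|g'|\le D)\ge\Prob\big(\max_B|\varphi^\circ|\le D\big)^{N\lceil Lm\rceil^2}.
\]
The lower limit of the last probability is at least $1-2\,\Prob(M_m\ge D)\ge\frac12$. Since $1/4\pi+\log2<1$, this proves (\ref{up}).

\smallskip{\sl 4.\ Proof of (\ref{low}).} By (\ref{two}), the layers of $g$ satisfy the hypothesis of (B) with $P=2$. By (\ref{mono}) and (\ref{compare}), we may then replace one layer by $\varphi^\circ$. The $\bq=0$ mode of $\varphi$ is independent of $\varphi^\circ$ and is positive with probability $\frac12$. Together these facts give
\begin{equation}
\Prob(g\ge-D)\le\Prob(g_0\ge-D)^{N/2}\le[2\,\Prob(\varphi\ge-D)]^{N/2}.
\label{layers}
\end{equation}

It remains to decouple cells within the layer. Choose a smooth even function $\gamma$ supported in the unit disc, with $\gamma(0)=1$ and $\hat\gamma\ge0$. For $Lm\ge2$, multiply the covariance of $\varphi$ by the periodization of $\gamma(m\br)$. The result is the covariance of a field of range $1/m$, with spectrum
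\[
\tilde t(\bq)=\sum_{\bq'}\mu_{\bq'}\,t(\bq-\bq'),\qquad
\mu_{\bq'}=\frac{\hat\gamma(\bq'/m)}{(Lm)^2}\ge0,\qquad \sum_{\bq'}\mu_{\bq'}=1 .
\]
By (\ref{mono}), the ratio $t(\bq-\bq')/t(\bq)$ lies between $(1+q'/m)^{-4}$ and $(1+q'/m)^4$. The sum $\sum\mu_{\bq'}(1+q'/m)^4$ is bounded by an absolute constant $\Gamma$. Using Jensen's inequality for the lower bound, we obtain $t/\Gamma\le\tilde t\le\Gamma t$.

Now place $\lfloor Lm/2\rfloor^2$ translates of $B$ at mutual distance at least $1/m$. Linear forms $\psi_i$ on different cells are uncorrelated under $\tilde t$, so
\[
\Var_t\sum\psi_i\le\Gamma\,\Var_{\tilde t}\sum\psi_i
=\Gamma\sum\Var_{\tilde t}\,\psi_i\le\Gamma^2\sum\Var_t\,\psi_i .
\]
A second use of (B) gives
\[
\Prob(\varphi\ge-D)\le\Prob\big(\min_B\varphi\ge-D\big)^{\lfloor Lm/2\rfloor^2/\Gamma^2}.
\]
The upper limit of the last probability is at most $1-\Prob(M_m>D)$. Inserting this in (\ref{layers}) proves (\ref{low}), with $c=1/(8\Gamma^2)$.

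\smallskip{\sl 5.\ Large $x$.} Let $\epsilon=m\ell\le1$, and put $Y(\br)=\sqrt{2\pi\sigma/T}\,\phi_m(\br/m)$ on the unit square. With $r=|\br-\br'|$,
\[
\langle Y(\br)Y(\br')\rangle=\int_0^\infty J_0\Big(\frac{qr}m\Big)\frac{\sigma}{\tau(q_m)}\frac{q\,dq}{q_m^2}.
\]
The range $q<m$ contributes at most $\frac12$ in modulus. By (\ref{tau1}), the range $q>1/\ell$ contributes at most $C$. In between, (\ref{tau2}) lets us replace $\sigma/\tau$ by $1$ with an error of at most $3$. The bounds $|1-J_0(v)|\le v^2$ and $|J_0(v)|\le v^{-1/2}$ give
\[
\int_m^{1/\ell}J_0(qr/m)\,\frac{dq}q=-\log\max(\epsilon,r)+O(1).
\]
Again by (\ref{tau1}),
\[
\langle[Y(\br)-Y(\br')]^2\rangle\le C\int_0^\infty\min\Big(\frac{q^2r^2}{m^2},1\Big)\frac{dq}{q^2\ell}\le\frac{Cr}\epsilon .
\]
So (C) applies, with $C_Y$ depending only on the lower bound for $w$.

The level $D$ for $\phi_m$ is the level $h=\sqrt{2\pi x}$ for $Y$. Choose $\epsilon_\pm$ by $\epsilon_\pm^{-2}=h^{3/4}e^{h\mp(\lambda_0+1)}$. As $h\to\infty$,
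\[
\bar M(\epsilon_\pm)=h\mp(\lambda_0+1)+\tfrac34\log2+o(1).
\]
There is thus a constant $x_0\ge1$ such that, for $x\ge x_0$, we have $\epsilon_\pm\le\epsilon_0$, $\bar M(\epsilon_+)\le h-\lambda_0$ and $\bar M(\epsilon_-)\ge h+\lambda_0$. Then (\ref{up}) applies with $m=\epsilon_+/\ell$. For $m=\epsilon_-/\ell$ the probability in (\ref{low}) is at least $\frac34$. Hence $F_d(D)\asymp T\ell^{-2}h^{-3/4}e^{-h}$. Since $\sigma\le\sigma_*\le2\sigma$ here, this is (\ref{main}).

\smallskip{\sl 6.\ Bounded $x$.} Let $x\le x_0$. Put $\Theta=T/D^2$ and $\xi_0^2=\kappa/\Theta+K^2/\Theta^2$, so that $\xi\asymp\xi_0$ and
\[
\Theta\le K/\xi_0+\kappa/\xi_0^2\le2\Theta .
\]
For $m=1/\xi_0$, Eq.~(\ref{tau1}) gives $\tau(m)\le C\Theta$. The modes with $q<m$ alone then give $\langle\phi_m^2\rangle\ge T/(4\pi\tau(m))\ge cD^2$. So $\Prob(M_m>D)\ge c$, and (\ref{low}) yields $F_d(D)\ge cT/\xi_0^2$.

Next take $m=a/\xi_0$ with $a\ge1$. For $q\ge m$, Eq.~(\ref{tau1}) gives $\tau(q)\ge c\,\Theta\xi_0q$, and therefore $s(q_m)\le C(D^2/a)\,m/q_m^3$. The variance of $\phi_m$ is at most $CD^2/a$, and its mean-square increments are at most $C(D^2/a)\,m|\br-\br'|$. Dudley's bound gives $\langle\max_B|\phi_m|\rangle\le CD/\sqrt a$. For a large enough constant $a$, Markov's inequality shows that (\ref{up}) applies, so $F_d(D)\le CT/\xi_0^2$. This completes the proof of (\ref{main}).

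\smallskip
In the basic case $x=Kd/T$, and (\ref{main}) becomes (\ref{simple}) for $x\ge1$. For $x\le1$ and $\kappa\ge T$ it gives Helfrich's $T^2/(\kappa d^2)$. The solvent therefore takes over at $Kd\sim T$, rather than at $Kd\sim\kappa$, and no regime with a $d^{-3}$ law lies in between.

For a fixed material and $d\to\infty$, with constants that now depend on the material, (\ref{main}) gives
\begin{equation}
f_{\rm st}\asymp
\begin{cases}
d^{-19/8}\exp\big(-\sqrt{2\pi K_3d/T}\big),&H=0,\\[3pt]
d^{-3/4}\exp\big(-d\sqrt{2\pi\sigma_\infty/T}\big),&H\ne0 .
\end{cases}
\label{asym}
\end{equation}
Here $1/\sigma_\infty=1/W+1/\sqrt{K_3\chi_aH^2}$, and we have used that $\sigma$ approaches $\sigma_\infty$ exponentially fast when $H\ne0$. The second line replaces the $d^{-4}$ law of Ref.~\cite{OT}. Its decay length agrees with the functional renormalization result for surfaces under tension \cite{volmer}. That treatment gives the power $1/4$, whereas here the power is $3/4$. It comes from the $\log\log$ term in the maximum of a log-correlated field \cite{BZ,acosta}.

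\head{Osmotic Pressure}Let $\Pi_{\rm st}=-\partial f_{\rm st}/\partial d$, where either the upper or the lower right derivative may be taken. With $x=\sigma d^2/T$, we claim that
\begin{equation}
\Pi_{\rm st}\asymp\frac{(1+\sqrt x)\,T}{d\,\xi^2(d)} .
\label{pressure}
\end{equation}
Changing $d$ alters the spectrum as well as the constraint, so this needs an argument.

For $\lambda\ge1$ we have $\tanh y\le\tanh\lambda y\le\lambda\tanh y$. By (\ref{Lambda}), the spectrum at spacing $\lambda d$ then lies between $S/\lambda$ and $\lambda S$. Multiplying a spectrum by $\lambda$ is equivalent to dividing $D$ by $\sqrt\lambda$, so (\ref{compare}) gives
\[
F_d(\lambda^{3/2}d)\le f_{\rm st}(\lambda d)\le F_d(\lambda^{1/2}d).
\]
Hence $\Pi_{\rm st}$ lies between $\frac12$ and $\frac32$ times $-F_d'(d)$, where the prime is the right derivative in $D$.

By log-concavity $F_d$ is convex in $D$. Since it is also nonnegative, for any $v,v'>0$
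\[
\frac{F_d(d)-F_d(de^{v})}{d(e^v-1)}\le-F_d'(d)\le\frac{F_d(de^{-v'})}{d(1-e^{-v'})}.
\]
From (\ref{xi}), $\partial\log\xi^2/\partial\log D$ lies between $\frac34$ and $4$ times $1+\sqrt{\sigma D^2/T}$. Take $v'=1/(1+\sqrt x)$ and $v=Av'$. Then
\[
\xi^2(de^{-v'})\ge e^{-4}\xi^2(d),\qquad \xi^2(de^v)\ge e^{3A/4}\xi^2(d).
\]
For a large enough constant $A$, Eq.~(\ref{main}) gives $F_d(de^v)\le\frac12F_d(d)$. Both sides of the convexity bound are then of the order stated in (\ref{pressure}).

\head{Unbinding Transition}The Appendix shows that $f_C$ is negative and increases with $d$. For $H=0$ the steric term (\ref{asym}) is smaller than every power of $1/d$. In the thermodynamic limit the total free energy is therefore
\begin{equation}
f=-\frac{K_3}{K_2}\,\frac{\zeta(3)\,T}{16\pi(d+2K_3/W)^2}+O(d^{-4}).
\label{total}
\end{equation}
With strong anchoring there is no $d^{-3}$ term at all.

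In the basic case we can also fix the sign of the force at finite spacing. There
\[
\frac{\xi^2}{d^2}=\Big[\frac{\kappa}{T(1+x)}+\frac{x^2}{(1+x)^2}\Big](1+x)^{3/8}e^{\sqrt{2\pi x}}
\ge c\,(1+\sqrt x)\Big(\frac\kappa T+x^2\Big).
\]
By (\ref{pressure}), $\Pi_{\rm st}\le CTd^{-3}/(\kappa/T+x^2)$. By the Appendix, $-\partial f_C/\partial d\le-\zeta(3)T/(8\pi d^3)$. So there is an absolute constant $C_0$ such that the total pressure obeys
\begin{equation}
\Pi\le-\frac{\zeta(3)\,T}{16\pi d^3}\qquad\text{whenever}\qquad \kappa+Kd\ge C_0T .
\label{attract}
\end{equation}

Olmsted and Terentjev inserted their repulsion into the Milner--Roux theory of unbinding \cite{milner}. They found that phase separation sets in once the direct attraction exceeds a threshold. Equation (\ref{attract}) shows that in this regime the threshold is absent. Even with no van der Waals force, the stack lowers its free energy by reducing its spacing and expelling solvent. A swollen lamellar phase would need another repulsion, such as an electrostatic one.

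\head{Conclusions}A nematic solvent resists the relative tilt of neighbouring membranes, and this removes the algebraic steric repulsion at large spacing. Equations (\ref{main}) and (\ref{pressure}) determine what remains, to within constant factors, across the whole crossover from Helfrich's law. For $K=10^{-11}\,$J/m at room temperature, $T/K\approx0.4\,$nm. With strong anchoring the exponential in (\ref{simple}) is then about $4\times10^{-6}$ at $d=10\,$nm.

We have not determined the constant factors or $C_0$. Our results are theorems about the quadratic energy (\ref{energy}), in which, as in Ref.~\cite{OT}, the director occupies layers of the mean thickness. Near a collision the true thickness is much smaller. Anharmonic terms may therefore change the coefficient in the exponent of (\ref{simple}) and its prefactor, and we have not treated them.

\bigskip\noindent{\sc Appendix:} \underline{\sl Casimir Effect\/}---We compute the Gaussian free energy for $N,L\to\infty$. As usual we drop the bulk term, which is linear in $d$, and the terms independent of $d$. Write $\int_q=\int d^2q/(2\pi)^2$, $\eta=e^{-Qd}$ and $\rho=(W-p)/(W+p)$, with $\rho=1$ for $W=\infty$.

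With the membranes held fixed, the director component along $\bq$ has Robin boundary conditions. Its determinant is proportional to $(W+p)^2e^{Qd}-(W-p)^2e^{-Qd}$, which gives the known contribution $\frac T2\int_q\log(1-\rho^2\eta^2)$ \cite{ajdari,ziherl}. The other component gives the same expression with $K_2$ in place of $K_1$. We call that term $f_\perp$. It is negative and increases with $d$.

The membrane modes add $\frac T2\int_q\int\frac{dk}{2\pi}\log\omega$. Let $\alpha_\infty$ be the common limit of $\alpha$ and $\beta$ as $d\to\infty$. The $k$ integral turns this contribution into $T\int_q\log[(\sqrt\alpha+\sqrt\beta)/2\sqrt{\alpha_\infty}]$. Equation (\ref{Lambda}) gives
\[
\frac\alpha{\alpha_\infty}=\frac{1+\nu\eta}{1-\rho\eta},\qquad
\frac\beta{\alpha_\infty}=\frac{1-\nu\eta}{1+\rho\eta},\qquad
\nu=1-(1+\rho)\frac{\kappa q^2}{4\alpha_\infty}\in[-1,1].
\]
Adding the contributions, we obtain
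\begin{equation}
f_C=f_\perp+T\int_q\log G,\qquad
G=\tfrac12\sqrt{(1+\rho\eta)(1+\nu\eta)}+\tfrac12\sqrt{(1-\rho\eta)(1-\nu\eta)} .
\label{casimir}
\end{equation}
Neither $\rho$ nor $\nu$ depends on $d$. As a function of $\eta\in[-1,1]$, $G$ is even and concave, with $G(0)=1$. The second term of $f_C$ is therefore also nonpositive and nondecreasing in $d$.

Now let $H=0$. We have
\[
1-G=\frac14\sum_\pm\big(\sqrt{1\pm\rho\eta}-\sqrt{1\pm\nu\eta}\big)^2
\le\frac{(\rho-\nu)^2\eta^2}{8(1-\eta)} .
\]
Both $1-\rho$ and $1-\nu$ are at most a material constant times $q$. Hence $1-G=O(d^{-2})$ uniformly in $q$, and the second term of (\ref{casimir}) is $O(d^{-4})$.

In $f_\perp$ we change the integration variable to $Q_2=q\sqrt{K_2/K_3}$. At small $Q_2$ the reflection factor is $\rho^2=\exp[-4K_3Q_2/W+O(Q_2^3)]$. Then $\int_0^\infty v\log(1-e^{-v})\,dv=-\zeta(3)$ gives the leading term of (\ref{total}), with an error $O(d^{-5})$. In the basic case $f_\perp=-\zeta(3)T/(16\pi d^2)$ exactly, which is the bound used for (\ref{attract}). This is half the value for rigid walls \cite{ajdari}: at long wavelengths the membranes tilt freely with one of the two director modes and no longer confine it.

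\end{document}
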